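\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\He}{He}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{\sc Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\theoremstyle{plain}

\begin{document}

\title{Symmetric products of zeros beyond the Laguerre weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo recently showed that the product of the $j$th smallest and $j$th
largest Laguerre zeros increases with the degree, thereby settling a
conjecture of Gazeau, Josse-Michaux, and Monceau on Hermite polynomials.
We extend his theorem to every weight $w$ on the half-line for which
$-xw'(x)/w(x)$ is concave in $x$ and convex in $\log x$, and to every
hyperbolically completely monotone weight. For the Freud weight
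$|x|^\rho e^{-|x|^\gamma}$, it follows that the inequality of Gazeau,
Josse-Michaux, and Monceau holds in all degrees if and only if
$\gamma\le2$. We also prove a converse showing that the concavity
hypothesis cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction\label{intro}}

The question studied here goes back to Gazeau, Josse-Michaux, and Monceau
\cite[Sections~4--5]{GazeauJosseMonceau2006}, who in 2006 restricted the
position operator of the harmonic oscillator to $N$ states. The spectrum
that remains is a multiple of the zero set of the Hermite polynomial
$H_N$, and they observed numerically that the product $\varpi_N$ of the
least and greatest positive zeros satisfies
\begin{align}\label{eq:GJM}
\varpi_N<\varpi_{N+2}.
\end{align}
The inequality is delicate, because one factor falls and the other grows
at rates that cancel to leading order. Castillo \cite{Castillo2026a}
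restated the problem for the Laguerre polynomials $L_m^{(\alpha)}$ and
obtained partial results. He then solved it in
\cite[Theorem~1.1]{Castillo2026b}, for every $\alpha>-1$ and every pair of
zeros occupying symmetric positions. His proof relies on the Laguerre
differential equation and on the explicit entries of the Jacobi matrix.

It is natural to ask which property of the weight is responsible for this
behaviour. Let $w$ be positive and twice continuously differentiable on
$(0,\infty)$, and put
\begin{align*}
U(x)=-x\,\frac{w'(x)}{w(x)}.
\end{align*}
If the moments of $w$ of orders $0,\ldots,2m-1$ are finite, there is a
unique monic polynomial $p_m$ of degree $m$ orthogonal to all polynomials
of lower degree. Its zeros
$$
0<x_{1,m}<\cdots<x_{m,m}
$$
strictly interlace with those of $p_{m-1}$; see
\cite[Section~3.3]{Szego1975}. We consider two hypotheses.
\begin{enumerate}
\item[(i)] The function $U'(x)$ is non-increasing and $xU'(x)$ is
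non-decreasing.
\item[(ii)] There are $c_0\in\mathbb R$, $c_1\ge0$, and a non-negative
measure $\sigma$ on $[0,\infty)$, with
$\int(1+s)^{-2}\dd\sigma(s)<\infty$, such that
\begin{align}\label{eq:HCM}
U(x)=c_0+c_1x+\int_{[0,\infty)}
\Bigl(\frac1{1+s}-\frac1{x+s}\Bigr)\dd\sigma(s).
\end{align}
\end{enumerate}
Our main result requires no knowledge of the recurrence coefficients.

\begin{theorem}\label{thm:main}
Let $m\ge2$, and let $w$ have finite moments of orders $0,\ldots,2m-1$.
If $w$ satisfies \textup{(i)} or \textup{(ii)}, then
\begin{align}\label{eq:main}
x_{i,m-1}\,x_{m-j,m-1}<x_{i,m}\,x_{m+1-j,m},\quad
1\le i\le j\le\lfloor m/2\rfloor.
\end{align}
In particular, if all moments are finite and $i\le j$ are fixed, then
$x_{i,m}\,x_{m+1-j,m}$ increases strictly with $m$ for $m\ge2j-1$.
\end{theorem}

Castillo's theorem is the case $U(x)=x-\alpha$ and $i=j$. Hypothesis (i)
also covers $x^\alpha e^{-x^\kappa}$ for $0<\kappa<1$, the log-normal
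weights, and many weights that are not analytic. Hypothesis (ii) is the
differentiated form of Bondesson's representation of the hyperbolically
completely monotone functions \cite[Chapter~5]{Bondesson1992}. For
$\beta,c>0$, it holds for
\begin{align*}
x^\alpha e^{-x-c/x},\quad x^\alpha(1+x)^{-\beta},\quad
x^{-\beta}e^{-1/x},
\end{align*}
none of which satisfies (i), and also for
$x^\alpha e^{-x}(x+c)^{-\beta}$. Moreover, the probability densities in
this class are preserved under products and quotients of independent
random variables \cite[Theorem~5.1.1]{Bondesson1992}. The theorem
therefore applies to the law of any product of independent gamma
variables, and in particular to the Macdonald weights
$x^\alpha K_\beta(2\sqrt x)$.

We next return to the real line. For $\rho>-1$ and $\gamma>0$, let
$\varpi_N$ now denote the product of the least and greatest positive zeros
of the orthogonal polynomial of degree $N\ge2$ for the Freud weight
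$|x|^\rho e^{-|x|^\gamma}$. The Hermite case, $\rho=0$ and $\gamma=2$,
turns out to lie exactly on the boundary of the region where
\eqref{eq:GJM} holds.

\begin{theorem}\label{thm:Freud}
Let $\rho>-1$. If $0<\gamma\le2$, then \eqref{eq:GJM} holds for every
$N\ge2$. If $\gamma>2$, then $\varpi_N\to0$, and \eqref{eq:GJM} fails for
infinitely many $N$ of each parity.
\end{theorem}

Both (i) and (ii) imply that $U$ is concave. Both are also preserved when
$w$ is replaced by $x^\alpha w^\nu$ with $\nu>0$, since $U$ then becomes
$\nu U-\alpha$. No sufficient condition with this invariance can dispense
with concavity, in the following sense.

\begin{theorem}\label{thm:converse}
Let $w$ be positive and three times continuously differentiable on
$(0,\infty)$, with $U'>0$. If $U$ is not concave, then there are $m\ge2$,
$\alpha\in\mathbb R$, and $\nu>0$ such that $x^\alpha w^\nu$ has finite
moments of orders $0,\ldots,2m-1$ and the corresponding zeros satisfy
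\begin{align*}
x_{1,m}\,x_{m,m}<x_{1,m-1}\,x_{m-1,m-1}.
\end{align*}
\end{theorem}

Thus, among smooth weights for which $xU'(x)$ is positive and
non-decreasing, \eqref{eq:main} holds throughout the family
$x^\alpha w^\nu$ if and only if $U$ is concave.

From \cite{Castillo2026b} we take the idea of comparing, on the
logarithmic scale and through a Riccati equation, the growth of the
quotient of two consecutive polynomials across two gaps between zeros.
Identities \eqref{eq:Riccati} and \eqref{eq:Z} below are forms of the
known ladder relations; see \cite{ChenIsmail1997}, and
\cite{LyuLyu2025} for weights of Laguerre type. Identity
\eqref{eq:electrostatic} is a relative of the electrostatic relations of
Stieltjes and Ismail \cite{Ismail2000}. We derive all three directly. The
new step replaces the matrix inequality of \cite{Castillo2026b}: we extend
the pairing of the zeros to an involution of the real line, and control it
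by a differential inequality under (i) and by a maximum principle under
(ii). The three theorems are proved in turn in the next section.

\section{Proof\label{proof}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under either hypothesis, $U$ is concave and non-decreasing. This is clear
for (ii), while under (i) a point with $U'(x)<0$ would give
$yU'(y)\le yU'(x)<xU'(x)$ for $y>x$. Write
$\langle f\rangle=\int_0^\infty f(t)w(t)\dd t$, and normalise $w$ so that
$\langle p_{m-1}^2\rangle=1$. Inside these brackets the variable is always
$t$, and primes refer to it.

For $0\le n\le2m-1$, the derivative $(t^{n+1}w)'=(n+1-U)t^nw$ changes sign
at most once. Hence $t^{n+1}w$ is monotone near $0$ and near $\infty$, and
both limits vanish because $t^nw$ is integrable. The derivative is
therefore integrable, with integral zero. Thus, for polynomials $f$,
\begin{align}\label{eq:parts}
\langle Uf\rangle=\langle(tf)'\rangle,\quad \deg f\le2m-1,
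\end{align}
and the integrals converge absolutely. For fixed $x>0$, the divided
difference
$$
U[x,t]=\frac{U(t)-U(x)}{t-x}
$$
is at most a constant multiple of $(1+|U(t)|)/(1+t)$, so we may define
\begin{align*}
A(x)=\langle U[x,t]p_{m-1}^2\rangle,\quad
B(x)=\langle U[x,t]p_mp_{m-1}\rangle,\quad
C(x)=\langle U[x,t]p_m^2\rangle.
\end{align*}
By concavity, $U[x,t]$ is non-increasing in $x$, and hence so are $A$ and
$C$.

Abbreviate $\xi_n=x_{n,m-1}$. The three-term recurrence and interlacing
give
\begin{align}\label{eq:R}
R(x)=\frac{p_m(x)}{p_{m-1}(x)}
=x-d-\sum_{n=1}^{m-1}\frac{\omega_n}{x-\xi_n},\quad
d=\langle tp_{m-1}^2\rangle,\quad \omega_n>0.
\end{align}
For a real $x$ that is not a pole of $R$, put $\Phi(x)=xR'(x)$, which is
positive when $x>0$, and introduce the monic polynomials
\begin{align*}
\ell_x(t)=p_m(t)-R(x)p_{m-1}(t),\quad k_x(t)=\frac{\ell_x(t)}{t-x}.
\end{align*}
If $\deg f\le m-1$ and $f_{m-1}$ is the coefficient of $t^{m-1}$ in $f$,
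the Christoffel--Darboux formula \cite[Theorem~3.2.2]{Szego1975} and
orthogonality give
\begin{align}\label{eq:reproducing}
\langle k_xf\rangle=\frac{f(x)}{p_{m-1}(x)},\quad
\langle\ell_xf\rangle=-R(x)f_{m-1}.
\end{align}
Since $k_x(x)=p_{m-1}(x)R'(x)$, we have in particular
\begin{align}\label{eq:norms}
\langle k_x^2\rangle=R'(x),\quad
\langle(t-x)k_x^2\rangle=-R(x),\quad
\langle tk_x^2\rangle=\Phi(x)-R(x).
\end{align}
Now $(t\ell_xk_x)'=xk_x^2+2\ell_x(k_x+tk_x')$, so \eqref{eq:parts} yields
$\langle U\ell_xk_x\rangle=\Phi(x)-2mR(x)$. For $x>0$, subtracting
$U(x)\langle\ell_xk_x\rangle=-U(x)R(x)$ leads to
\begin{align}\label{eq:Phi}
\Phi(x)=\langle U[x,t]\ell_x^2\rangle-\bigl(U(x)-2m\bigr)R(x).
\end{align}
On expanding the square, this becomes the Riccati equation
\begin{align}\label{eq:Riccati}
\Phi=C-MR+AR^2,\quad M=U-2m+2B.
\end{align}

We next construct the involution. Let $\Theta$ be the continuous branch of
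$\arctan R$ on $\mathbb R$ with $\Theta(-\infty)=-\pi/2$. By \eqref{eq:R},
it is smooth, has positive derivative, and maps $\mathbb R$ onto
$(-\pi/2,(m-1/2)\pi)$. The relation
\begin{align*}
\Theta(x)+\Theta(x^*)=(m-1)\pi
\end{align*}
therefore defines a smooth, strictly decreasing involution
$x\mapsto x^*$ of $\mathbb R$, with $R(x^*)=-R(x)$. Let $z$ be its fixed
point, which is a zero or a pole of $R$. Since
$\Theta(x_{n,m})=(n-1)\pi$ and $\Theta(\xi_n)=(n-1/2)\pi$, we have
\begin{align*}
x_{n,m}^*=x_{m+1-n,m},\quad \xi_n^*=\xi_{m-n},\quad
\xi_{\lfloor m/2\rfloor}\le z.
\end{align*}
The involution also carries the $m$ zeros of $\ell_x$ to those of
$\ell_{x^*}$. From now on, $0<x\le z$ and $y=x^*$. Away from the poles,
differentiation of $R(y)=-R(x)$ gives
\begin{align}\label{eq:slope}
\frac xy\frac{\mathrm dy}{\mathrm dx}=-\frac{\Phi(x)}{\Phi(y)}.
\end{align}

Put $L=U-2m+2B(z)$ when working under (i), and $L=M$ when working under
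(ii). In both cases $L$ is continuously differentiable and non-decreasing;
for (ii), see \eqref{eq:Mprime} below. We claim that
\begin{align}\label{eq:comparison}
\Phi(u)-\Phi(y)\ge-r\bigl(L(u)+L(y)\bigr)
\quad\text{if } 0<u\le z \text{ and } R(u)=-R(y)=r.
\end{align}
For $L=M$, this follows from \eqref{eq:Riccati} and the monotonicity of
$A$ and $C$. For the other choice of $L$, insert
$U[u,t]\ge U[z,t]\ge U[y,t]$ in \eqref{eq:Phi} to obtain
\begin{align*}
\Phi(u)&\ge C(z)+r^2A(z)-rL(u),\\[7pt]
\Phi(y)&\le C(z)+r^2A(z)+rL(y),
\end{align*}
and subtract.

Define $S(u)=L(u)+L(u^*)$ for $0<u<0^*$. The theorem will follow once we
know that
\begin{align}\label{eq:goal}
S(x)<0\quad\text{whenever } 0<x<z \text{ and } 0<R(x)<\infty.
\end{align}
To see this, fix $i\le j\le\lfloor m/2\rfloor$. For $r>0$, let
$u\in(x_{i,m},\xi_i)$ and $x\in(x_{j,m},\xi_j)$ be determined by
$R(u)=R(x)=r$. Then $u\le x<z$ and $L(u)+L(y)\le S(x)<0$, so
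\eqref{eq:comparison} gives
\begin{align*}
\frac{\mathrm d}{\mathrm dr}\log(uy)=\frac1{\Phi(u)}-\frac1{\Phi(y)}<0.
\end{align*}
The product $uy$ tends to $x_{i,m}x_{m+1-j,m}$ as $r\to0$ and to
$\xi_i\xi_{m-j}$ as $r\to\infty$, which proves \eqref{eq:main}.

Both arguments for \eqref{eq:goal} start at the origin. As $x\downarrow0$,
we have $R(x)\to R(0)<0$, $\Phi(x)\to0$, and $\Phi(y)\to\Phi(0^*)>0$.
Hence \eqref{eq:comparison}, with $u=x$, shows that
\begin{align}\label{eq:start}
S(x)<0\quad\text{for all sufficiently small } x>0.
\end{align}

\medskip
\emph{Assume first that \textup{(i)} holds.} Then
$0\le xU'(x)\le yU'(y)$, and \eqref{eq:slope} and \eqref{eq:comparison}
give
\begin{align*}
xS'(x)&=xU'(x)-yU'(y)\frac{\Phi(x)}{\Phi(y)}\\[7pt]
&\le yU'(y)\frac{\Phi(y)-\Phi(x)}{\Phi(y)}
\le-U'(y)\frac{R(y)}{R'(y)}S(x).
\end{align*}
The quotient $R/R'$ extends continuously across the poles. Thus
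$S'\le\varphi S$ throughout $(0,z]$ for a continuous function $\varphi$,
and $S(x)\exp\int_x^z\varphi$ is non-increasing. By \eqref{eq:start}, $S$
is negative on all of $(0,z]$. This proves \eqref{eq:goal} under (i).

\medskip
\emph{Assume now that \textup{(ii)} holds.} By \eqref{eq:HCM},
\begin{align}\label{eq:kernel}
U[x,t]=c_1+\int\frac{\mathrm d\sigma(s)}{(x+s)(t+s)}.
\end{align}
We begin by computing the contribution of a single $s>0$. Put
\begin{align*}
P(s)=-R(-s)>0,\quad
g(s)=\Bigl\langle\frac{p_{m-1}^2}{t+s}\Bigr\rangle,\quad
Q(s)=P(s)-\frac1{g(s)}.
\end{align*}
According to \eqref{eq:R}, the function
$$
h(s)=P(s)-s=d-\sum_{n=1}^{m-1}\frac{\omega_n}{s+\xi_n}
$$
is bounded and increasing on $[0,\infty]$, with $h(\infty)=d$. Pairing
$k_{-s}=(p_m+Pp_{m-1})/(t+s)$ with $p_{m-1}$ and with $p_m$ gives
\begin{align}\label{eq:resolvent}
\Bigl\langle\frac{p_mp_{m-1}}{t+s}\Bigr\rangle=1-gP=-gQ,\quad
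\Bigl\langle\frac{p_m^2}{t+s}\Bigr\rangle=gPQ.
\end{align}
In particular, $0<Q<P$. Moreover, $Q$ is non-increasing. Indeed,
orthogonality gives
$\langle fp_{m-1}/(t+s)\rangle=f(-s)\langle p_{m-1}/(t+s)\rangle$ when
$\deg f\le m-1$. Comparing $f=k_{-s}$ with $f=p_{m-1}$, we find
$\langle k_{-s}p_{m-1}/(t+s)\rangle=P'g$. Since
$\langle k_{-s}^2\rangle=P'$ and $\langle p_{m-1}^2/(t+s)^2\rangle=-g'$,
the Cauchy--Schwarz inequality yields $(P'g)^2\le-P'g'$, that is,
$Q'=P'+g'/g^2\le0$.

Set $Q(0)=Q(0^+)\le P(0)$ and $Q(\infty)=0$. If $\sigma$ has an atom at
$0$, then $\langle1/t\rangle$ is finite because $\langle|U|\rangle$ is,
and \eqref{eq:resolvent} extends to $s=0$ by continuity. Let $\Lambda$ be
the measure on $[0,\infty]$ that equals $g(s)\dd\sigma(s)/(1+s)$ on
$[0,\infty)$ and has mass $c_1$ at $\infty$. Put
$\chi_x(s)=(1+s)/(x+s)$, with $\chi_x(\infty)=1$, and
\begin{align*}
E=U-2m+1+B=M+1-B.
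\end{align*}
Since \eqref{eq:parts} gives $\langle Up_{m-1}^2\rangle=2m-1$, we have
$$
E(x)=\bigl\langle U[x,t]\,p_{m-1}\bigl((x-t)p_{m-1}+p_m\bigr)\bigr\rangle.
$$
It now follows from \eqref{eq:kernel} and \eqref{eq:resolvent} that, for
every $x>0$,
\begin{align}\label{eq:representations}
\begin{aligned}
A(x)&=\int\chi_x\dd\Lambda,&
C(x)&=C_\infty+\int_{[0,\infty)}PQ\chi_x\dd\Lambda,\\[7pt]
B(x)&=-\int Q\chi_x\dd\Lambda,\quad&
E(x)&=\int(x-h)\chi_x\dd\Lambda,
\end{aligned}
\end{align}
where $C_\infty$ does not depend on $x$. The total mass of $\Lambda$ is
$A(1)<\infty$. It is not zero, since otherwise $U$ would be constant and
$w$ would not be integrable. Thus $A>0$, $C>0$, $B\le0$, and
\begin{align}\label{eq:Mprime}
M'(x)=c_1+\int\frac{1+2g(s)Q(s)}{(x+s)^2}\dd\sigma(s)>0.
\end{align}
This formula also shows that $x^2M'(x)$ is non-decreasing, so that $M$ is
a convex function of $1/x$. Writing $D(x)=xM'(x)$, we obtain
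\begin{align}\label{eq:tangent}
U(t)-2m\ge M(t)\ge M(x)+D(x)\frac{t-x}t,\quad x,t>0.
\end{align}

Two further consequences of \eqref{eq:parts} will be needed. They are
valid at every $x>0$ that is not a pole. For $f=p_{m-1}k_x$,
\eqref{eq:reproducing} gives $\langle f\rangle=1$ and
$\langle(tf)'\rangle=m+xp_{m-1}'(x)/p_{m-1}(x)$, whereas
$\langle(U-U(x))f\rangle=B(x)-A(x)R(x)$. Hence
\begin{align}\label{eq:Z}
Z(x):=\sum_{n=1}^{m-1}\frac{\xi_n}{x-\xi_n}=E(x)-A(x)R(x).
\end{align}
Together with \eqref{eq:Riccati}, this gives
\begin{align}\label{eq:PhiZ}
\Phi+RZ=C+(1-B)R.
\end{align}
For $f=tk_x^2$, we have
$(tf)'=2tk_x^2+2x^2k_xk_x'+2\ell_x(t+x)k_x'$. By \eqref{eq:reproducing}
and \eqref{eq:norms},
$$
\langle(tf)'\rangle=2\bigl(\Phi(x)-R(x)\bigr)
+2\Phi(x)\frac{xk_x'(x)}{k_x(x)}-2(m-1)R(x).
$$
Subtracting $2m\langle f\rangle=2m(\Phi(x)-R(x))$, we arrive at
\begin{align}\label{eq:electrostatic}
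\langle(U-2m)tk_x^2\rangle
=2x\langle k_x^2\rangle\sum_{k_x(u)=0}\frac u{x-u}.
\end{align}
In view of \eqref{eq:tangent} and \eqref{eq:norms}, this implies
\begin{align}\label{eq:force}
\bigl(\Phi(x)-R(x)\bigr)M(x)-D(x)R(x)
\le2\Phi(x)\sum_{k_x(u)=0}\frac u{x-u}.
\end{align}
When $x$ is a pole, we use \eqref{eq:electrostatic} with $m-1$ in place of
$m$; that identity does not depend on the normalisation of $w$. The
polynomial $k_x$ is then $p_{m-1}/(t-x)$, and
$\langle(t-x)k_x^2\rangle=0$. Hence \eqref{eq:tangent} gives
\begin{align}\label{eq:force-pole}
M(x)\le2\sum_{\xi_n\ne x}\frac{\xi_n}{x-\xi_n},\quad
x\in\{\xi_1,\ldots,\xi_{m-1}\}.
\end{align}

Suppose that \eqref{eq:goal} fails at some point. By \eqref{eq:start} and
the symmetry $S(u^*)=S(u)$, the function $S$ attains its maximum over
$(0,0^*)$ at some $x\in(0,z]$. If the maximum is zero, we take for $x$ the
point where \eqref{eq:goal} fails. Thus
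\begin{align}\label{eq:alternative}
\text{either}\quad S(x)>0,\quad\text{or}\quad
S(x)=0 \text{ and } 0<R(x)<\infty.
\end{align}
The points $x$ and $y=x^*$ remain fixed for the rest of the proof. From
$S'(x)=0$ and \eqref{eq:slope},
\begin{align}\label{eq:critical}
\frac{D(x)}{D(y)}=\frac{\Phi(x)}{\Phi(y)}.
\end{align}
If $x$ is a pole, the right-hand side is replaced by its limit, which is
$A(x)/A(y)$ by \eqref{eq:Riccati}. That the maximum is global has the
following consequence:
\begin{align}\label{eq:pairs}
\frac1{D(x)}\,\frac u{x-u}+\frac1{D(y)}\,\frac{u^*}{y-u^*}\le0,
\quad u\in\mathbb R\setminus\{x\}.
\end{align}
Indeed, $x-u$ and $y-u^*$ have opposite signs. If $u\le0$ or $u^*\le0$,
both terms are therefore non-positive. Otherwise, the reciprocals of the
two terms have opposite signs, and by \eqref{eq:tangent} their sum is at
least $S(x)-S(u)\ge0$. This proves \eqref{eq:pairs}. We shall also use
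$M(x)\le M(y)$ together with the identity
\begin{align}\label{eq:weights}
(e_1+e_2)S(x)=2\bigl(e_1M(x)+e_2M(y)\bigr)
-(e_2-e_1)\bigl(M(y)-M(x)\bigr).
\end{align}

If $x$ is a pole, then so is $y$, and $D(x)\ge D(y)$ because
$A(x)\ge A(y)$. Summing \eqref{eq:pairs} over the other poles and applying
\eqref{eq:force-pole} gives $M(x)/D(x)+M(y)/D(y)\le0$. By
\eqref{eq:weights}, $S(x)\le0$, contrary to \eqref{eq:alternative}.

Hence $r=R(x)=-R(y)$ is finite. Summing \eqref{eq:pairs} over all the
poles and using \eqref{eq:critical}, we get
\begin{align}\label{eq:Zsum}
\frac{Z(x)}{\Phi(x)}+\frac{Z(y)}{\Phi(y)}\le0.
\end{align}
When $r\ne0$, \eqref{eq:PhiZ} turns this into
\begin{align}\label{eq:Csum}
\frac{C(x)/r+1-B(x)}{\Phi(x)}+\frac{-C(y)/r+1-B(y)}{\Phi(y)}\le0.
\end{align}

Suppose that $r\ge0$. Then $\Phi(x)\ge\Phi(y)$. For $r=0$, this is just
$C(x)\ge C(y)$. For $r>0$, it follows from that inequality and from
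$C(x)/\Phi(x)<C(y)/\Phi(y)$, a consequence of \eqref{eq:Csum} and $B\le0$.
Divide \eqref{eq:force} by $\Phi(x)^2$, do the same at $y$, and add. The
involution maps the zeros of $k_x$ onto those of $k_y$, so the resulting
right-hand side is non-positive by \eqref{eq:critical} and
\eqref{eq:pairs}. Using \eqref{eq:critical} once more, we find
\begin{align*}
\frac{\Phi(x)-r}{\Phi(x)^2}M(x)+\frac{\Phi(y)+r}{\Phi(y)^2}M(y)
\le\frac{rD(x)}{\Phi(x)}\Bigl(\frac1{\Phi(x)}-\frac1{\Phi(y)}\Bigr)\le0.
\end{align*}
The two coefficients on the left satisfy $0<e_1\le e_2$, the positivity
coming from \eqref{eq:norms}. Hence \eqref{eq:weights} gives $S(x)\le0$.
If $r>0$, then $e_1<e_2$ and $x<y$, so that $S(x)<0$. This again
contradicts \eqref{eq:alternative}.

It remains to exclude $r=-\varepsilon<0$, in which case $x<y$. Since
$S(x)>0$, \eqref{eq:comparison} gives $\Phi(x)\ge\Phi(y)$. We claim that
\begin{align}\label{eq:three}
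\begin{gathered}
E(x)+E(y)>0,\quad E(y)-\varepsilon A(y)<0,\\[7pt]
C(x)-C(y)+\varepsilon\bigl(B(x)+B(y)\bigr)>0.
\end{gathered}
\end{align}
The first inequality holds because $E>M$. It implies
$$
Z(x)+Z(y)=E(x)+E(y)+\varepsilon\bigl(A(x)-A(y)\bigr)>0.
$$
If $Z(y)$ were non-negative, the left-hand side of \eqref{eq:Zsum} would
be at least $(Z(x)+Z(y))/\Phi(x)>0$. Thus $Z(y)<0$, which is the second
inequality. Finally, the second numerator in \eqref{eq:Csum} is positive
and $\Phi(x)\ge\Phi(y)$, so the sum of the two numerators is non-positive.
This gives the third inequality.

We show that the three inequalities are incompatible with
\eqref{eq:representations}. Put $\zeta=(x+y)/2$, $\eta=(y-x)/2$, and
$\mathrm d\mu=(\chi_x+\chi_y)\dd\Lambda$, and define on $[0,\infty]$ the
bounded functions
\begin{align*}
\theta(s)=\frac\eta{s+\zeta},\quad \psi(s)=h(s)-\zeta,\quad
F=\eta-\varepsilon+\theta\psi.
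\end{align*}
Here $\theta$ is non-negative and decreasing, and $\psi$ is increasing. We
have
\begin{align*}
\chi_x\dd\Lambda=\frac{1+\theta}2\dd\mu,\quad
\chi_y\dd\Lambda=\frac{1-\theta}2\dd\mu,
\end{align*}
and $P\theta-\varepsilon=F$ on $[0,\infty)$. Therefore \eqref{eq:three}
reads
\begin{align*}
\int(\psi+\eta\theta)\dd\mu<0,\quad
\int\bigl(F-\psi-(\eta-\varepsilon)\theta\bigr)\dd\mu<0,\quad
\int QF\dd\mu>0.
\end{align*}
The first two of these imply $\int\psi\dd\mu<0$ and $\int F\dd\mu<0$.

Now let $G$ be non-positive on an initial interval of $[0,\infty]$ and
non-negative on its complement, either set being allowed to be empty. If
$H$ is bounded, non-negative, and non-increasing, then $HG\le cG$ for a
suitable constant $c\ge0$. Hence $\int G\dd\mu\le0$ implies
$\int HG\dd\mu\le0$. When $\varepsilon\ge\eta$, we take $G=\psi$ and
$H=Q\theta$, and obtain
$$
\int QF\dd\mu\le\int Q\theta\psi\dd\mu\le0.
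$$
When $\varepsilon<\eta$, the function
$F/\theta=(\eta-\varepsilon)/\theta+\psi$ is increasing on $[0,\infty)$
and $F(\infty)>0$. We may then take $G=F$ and $H=Q$, and again
$\int QF\dd\mu\le0$. This last contradiction establishes \eqref{eq:goal}
under (ii), and with it \eqref{eq:main}. The statement about fixed $i$ and
$j$ is \eqref{eq:main} for $m\ge2j$.
\end{proof}

We turn to the Freud weights.

\begin{proof}[Proof of Theorem~\ref{thm:Freud}]
Put $\kappa=\gamma/2$ and $m=\lfloor N/2\rfloor$. Since the Freud weight
is even, the squares of the positive zeros in degree $N$ are the zeros
$x_{n,m}$ for $w(x)=x^\alpha e^{-x^\kappa}$, where $\alpha=(\rho-1)/2$ for
even $N$ and $\alpha=(\rho+1)/2$ for odd $N$. Thus
\begin{align*}
\varpi_N^2=x_{1,m}\,x_{m,m},\quad U(x)=\kappa x^\kappa-\alpha.
\end{align*}
If $\kappa\le1$, hypothesis (i) holds, and Theorem~\ref{thm:main} with
$i=j=1$ gives \eqref{eq:GJM}.

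Let $\kappa>1$. Given $c>0$, choose $\beta>\alpha$ so large that
$U(x)>cx-\beta$ for all $x>0$. Then $x^\beta e^{-cx}/w(x)$ is increasing.
Markov's comparison theorem \cite[Theorem~6.12.2]{Szego1975} states that
multiplying a weight by a positive increasing function moves every zero to
the right. Hence $x_{n,m}\le x_{n,m}^{(\beta)}/c$, where
$x_{n,m}^{(\beta)}$ is the $n$th zero of $L_m^{(\beta)}$. For fixed
$\beta$, we have $x_{1,m}^{(\beta)}=O(1/m)$ and
$x_{m,m}^{(\beta)}\le4m+O(1)$; see \cite[Section~6.31]{Szego1975}. Taking
$c=1$ gives $x_{1,m}=O(1/m)$, and taking $c$ arbitrarily large gives
$x_{m,m}=o(m)$. Thus $\varpi_N\to0$. Since $\varpi_N>0$, neither the even
nor the odd subsequence can be eventually increasing.
\end{proof}

The converse is obtained by concentrating the weight near a point where
concavity fails.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
After a dilation, we may assume that $U''(1)>0$. Put
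\begin{align*}
V(x)=\int_1^x\frac{U(t)-U(1)}t\dd t,
\end{align*}
so that $e^{-\nu V}$ is a constant multiple of $x^\alpha w^\nu$ with
$\alpha=\nu U(1)$. The function $V(e^\tau)$ is strictly convex, with
minimum $0$ at $\tau=0$, and so grows at least linearly in $|\tau|$. Any
given moment of $e^{-\nu V}$ is therefore finite for large $\nu$, and the
contribution from outside a fixed neighbourhood of $1$ is exponentially
small. Moreover, $V''(1)=U'(1)$ and $V'''(1)=U''(1)-2U'(1)$. Set
\begin{align*}
\delta=\bigl(\nu U'(1)\bigr)^{-1/2},\quad x=1+\delta u,\quad
c=\frac13-\frac{U''(1)}{6U'(1)}<\frac13.
\end{align*}
For each fixed $n\ge0$, Laplace's method gives, as $\nu\to\infty$,
\begin{align*}
\int_{-1/\delta}^\infty u^ne^{-\nu V(1+\delta u)}\dd u
=\int_{-\infty}^\infty u^n(1+c\delta u^3)e^{-u^2/2}\dd u+o(\delta).
\end{align*}

Let $\He_m$ be the monic orthogonal polynomials for $e^{-u^2/2}$. They
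satisfy $u\He_m=\He_{m+1}+m\He_{m-1}$ and $\He_m'=m\He_{m-1}$. The
coefficients of a monic orthogonal polynomial are rational functions of
the moments. Hence, for fixed $m$, the monic polynomial of degree $m$ for
our weight, in the variable $u$, is $\He_m-c\delta\Pi_m+o(\delta)$, where
\begin{align*}
\Pi_m=3m^2\He_{m-1}+m(m-1)(m-2)\He_{m-3}
\end{align*}
is the orthogonal projection of $u^3\He_m$ on the polynomials of degree
less than $m$. At a zero $\eta$ of $\He_m$, the recurrence gives
$$
(m-1)(m-2)\He_{m-3}(\eta)=(\eta^2-m+1)\He_{m-1}(\eta).
$$
This simple zero therefore moves to
$\eta+c\delta(2m+1+\eta^2)+o(\delta)$. If $\eta_m$ is the largest zero of
$\He_m$, then $-\eta_m$ is the smallest, and so
\begin{align*}
x_{1,m}\,x_{m,m}=1+\delta^2T_m+o(\delta^2),\quad
T_m=2c(2m+1)+(2c-1)\eta_m^2.
\end{align*}
Since $\eta_m^2/m\to4$ \cite[Section~6.32]{Szego1975}, we have
$T_m/m\to12c-4<0$. Consequently, $T_m<T_{m-1}$ for some $m\ge2$. For this
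$m$, the required inequality holds for all sufficiently large $\nu$.
\end{proof}

\begin{remark}
We do not know whether concavity of $U$ alone implies \eqref{eq:main}.
With $L=U-2m+2B(z)$, the reduction to \eqref{eq:goal} and the initial
inequality \eqref{eq:start} are valid for every concave non-decreasing
$U$. The rest of hypothesis (i), and the representation in (ii), serve
only to carry the sign of $S$ from the origin to the centre $z$.
\end{remark}

\end{document}
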